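\documentclass[twocolumn,pre,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Frequency assortativity induces hyperchaos above sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have indicated that linking oscillators of similar frequency can make the macroscopic dynamics of the network Kuramoto model chaotic. We prove this for the mean-field equations of undirected networks of constant degree $k$, and we find exact thresholds. Natural frequencies have Lorentzian spread $\Delta$ about target frequencies with a prescribed density. For every $m$, some assortative wiring has a robust attractor with at least $m$ positive Lyapunov exponents if and only if the coupling satisfies $Kk>2\Delta$. For even unimodal densities and $K$ below the synchronization threshold $K_c$, we then find the least bias of the link probabilities at which such attractors emerge from incoherence. As $\Delta\to0$, it tends to $K_c/K-1$ for assortative wirings. If disassortative wirings are allowed, it is asymptotic to $\pi^2K_c(K_c-K)/[4K^2\ln^2(1/\Delta)]$, and so becomes arbitrarily weak.
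\end{abstract}

\maketitle

The collective behavior of coupled oscillators depends both on their frequencies and on how they are connected. The standard setting for studying this dependence is the Kuramoto model~\cite{Kuramoto} on a network,
\begin{align}
\dot\theta_i=\omega_i+K\sum_{j=1}^NA_{ij}\sin(\theta_j-\theta_i),\label{eq:K}
\end{align}
with phases $\theta_i$, natural frequencies $\omega_i$, coupling strength $K>0$, and adjacency matrix $[A_{ij}]$.

The reduction of Ott and Antonsen~\cite{OA}, carried over to assortative networks by Restrepo and Ott~\cite{RO}, gives closed equations for the macroscopic state of Eq.~(\ref{eq:K}). Skardal, Restrepo, and Ott~\cite{SRO} applied it to regular undirected networks in which oscillators of similar frequency are preferentially linked. For one wiring rule they found high-dimensional chaos numerically. Collective chaos has since been reported for populations with distinct phase lags~\cite{Bick}, for multimodal frequency distributions~\cite{Smith}, and for large networks of populations~\cite{Floriach}. In these studies too the evidence for chaos is numerical. To our knowledge it has not been proved that frequency assortativity produces chaos, nor is it known how much coupling or assortativity this takes.

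Here we answer these questions for the mean-field equation of Ref.~\cite{SRO}. The frequency distribution, degree, and coupling are given, and only the wiring is chosen. We first describe the model and state two theorems. We then derive a criterion for chaos from a normal form, use it to find the threshold in coupling and the threshold in assortativity, and end with a discussion.

{\it Network model and main results.} Every node has degree $k$, and we set $\sigma=Kk/2$. From now on $\omega$ denotes the \emph{target} frequency of a node. Its natural frequency is Lorentzian with center $\omega$ and spread $\Delta>0$. Target frequencies have a probability density $P$ that is positive on $(-W,W)$ and zero outside, and $\av f=\int fP\,\dd\omega$. Two nodes are linked with probability $ka(\omega,\omega')/N$. The order parameter $b(\omega,t)$ of the nodes with target $\omega$ obeys~\cite{SRO}
\begin{align}
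\partial_tb=\cL b-\sigma b^2\,\overline{\cA b},\qquad \cL=i\omega-\Delta+\sigma\cA,\label{eq:b}
\end{align}
where $\cA b(\omega)=\av{a(\omega,\cdot)b}$. The global order parameter is $B=|\av b|$. Equation~(\ref{eq:b}) is a smooth differential equation in $L^\infty$, whose norm we write $\|\cdot\|$. Physical states have $\|b\|\le1$.

A kernel $a$ is \emph{admissible} if it is bounded, positive, and symmetric, with $\cA1=1$. The last two conditions make the network undirected and regular. Its \emph{bias} is $\sup|a-1|$. We call it \emph{assortative} if $a-1$ is positive semidefinite. Then every function of the target frequency is nonnegatively correlated across links, which is stronger than nonnegativity of the usual assortativity coefficient~\cite{Newman}.

For $m\ge1$, an \emph{$m$-chaotic attractor} is a compact invariant $C^1$ manifold with two properties. It is normally attracting: transverse perturbations decay exponentially, and exponentially faster than tangent ones. Also, its tangent bundle has an invariant splitting $\mathcal U\oplus\mathcal F$, where $\dim\mathcal U=m$ and vectors in $\mathcal U$ grow exponentially, and exponentially faster than those in $\mathcal F$. All rates are uniform. Every orbit in the open basin then has at least $m$ positive Lyapunov exponents.

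Such attractors are robust. After a $C^1$-small perturbation of the flow or map there is a $C^1$-close normally attracting manifold, which is the largest invariant set in a fixed neighborhood. This holds in finite dimensions~\cite{Fenichel,HPS} and in Banach spaces~\cite{BLZ}. The splitting survives because its invariant expanding cone field does.

\smallskip\noindent{\bf Theorem 1.} {\it Fix $P$, $\Delta$, and $m$. If $Kk\le2\Delta$, then $\|b\|\to0$ for every admissible kernel and every physical initial state. If $Kk>2\Delta$, some admissible assortative kernel has an $m$-chaotic attractor in $\|b\|<1$.}\smallskip

Let $\epsilon_m(\Delta)$ be the infimum of all $\epsilon$ such that every neighborhood of the incoherent state $b=0$ contains an $m$-chaotic attractor of some admissible kernel of bias at most $\epsilon$. Define $\epsilon_m^+(\Delta)$ in the same way using only assortative kernels.

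\smallskip\noindent{\bf Theorem 2.} {\it Let $P$ be even, with maximum $P_0=P(0)$ and $P(\omega)=P_0+O(|\omega|)$. Let $K<K_c=2/(\pi kP_0)$. For every $m$, as $\Delta\to0$,}
\begin{align}
\epsilon_m^+(\Delta)\to\frac{K_c}{K}-1,\qquad
\epsilon_m(\Delta)\sim\frac{\pi^2K_c(K_c-K)}{4K^2\ln^2(1/\Delta)}.\label{eq:main}
\end{align}

Here $K_c$ is the synchronization threshold of the non-assortative network $a=1$ as $\Delta\to0$. Uniform and truncated Gaussian densities satisfy the hypotheses.

{\it A chaotic normal form.} The suspension of a product of $m$ hyperbolic automorphisms of the two-torus is a flow with $m$ expanding directions. Embed it in the positive orthant of a Euclidean space, and extend the vector field so that the embedded manifold is normally attracting. By $C^1$ approximation on a compact neighborhood $U$, there are polynomials $F_i$ such that $\dot x_i=2x_iF_i(x)$ has an $m$-chaotic attractor.

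Now introduce, one at a time, functions $y_\alpha=\Lambda_\alpha^2$, where $\Lambda_\alpha$ is affine in $x,y_1,\dots,y_{\alpha-1}$ and positive on $U$. Since $f^2=(f+c)^2-2cf-c^2$ and $4fg=(f+g)^2-(f-g)^2$, finitely many steps suffice to make every $F_i$ affine in $(x,y)$. Put $x_i=|\xi_i|^2$ and $y_\alpha=|w_\alpha|^2$ in these affine expressions, and consider the cubic system
\begin{align}
\dot z_0&=z_0(1-|z_0|^2),\nonumber\\
\dot u_\alpha&=u_\alpha\left[\Lambda_\alpha-|u_\alpha|^2+\gamma_\alpha(|z_0|^2-1)\right],\label{eq:model}\\
\dot w_\alpha&=-w_\alpha+u_\alpha^2\bar z_0,\qquad \dot\xi_i=\kappa\,\xi_iF_i,\nonumber
\end{align}
where the $\gamma_\alpha\in\mathbb C$ are arbitrary. It commutes with the torus $\mathbb T$ that rotates $z_0,u_\alpha,\xi_i$ independently and rotates $w_\alpha$ like $u_\alpha^2\bar z_0$.

At $\kappa=0$ there is a manifold of equilibria over $U$, given by $|z_0|=1$, $|u_\alpha|^2=\Lambda_\alpha$, and $w_\alpha=u_\alpha^2\bar z_0$. On it $y_\alpha=\Lambda_\alpha^2$. Modulo $\mathbb T$, the transverse linearization is triangular in the order $|z_0|,|u_1|,w_1,|u_2|,\dots$, with diagonal entries $-2,-2\Lambda_1,-1,-2\Lambda_2,\dots$. For small $\kappa>0$, Fenichel's theorem~\cite{Fenichel} gives an attracting slow manifold on which $\dot x_i=2\kappa x_i[F_i(x)+O(\kappa)]$ in $C^1$. The quotient system thus has an $m$-chaotic attractor. There $|z_0|=1$, so the phases of $z_0,u_\alpha,\xi_i$ are constant. The product with $\mathbb T$ is therefore an $m$-chaotic attractor of Eq.~(\ref{eq:model}). Given the $\gamma_\alpha$, we fix such a $\kappa$.

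List all the variables as $z_0,\dots,z_{n-1}$ and assign them frequencies $\Omega_j$. Take $\Omega_0=0$, give the $u_\alpha$ and $\xi_i$ rationally independent frequencies, and give $w_\alpha$ twice the frequency of $u_\alpha$. Call $(j,l,p,q)$ \emph{resonant} if $\Omega_j+\Omega_q=\Omega_l+\Omega_p$. Then either $\{j,q\}=\{l,p\}$, or one pair is $\{u_\alpha,u_\alpha\}$ and the other is $\{z_0,w_\alpha\}$. Equation~(\ref{eq:model}) has the form
\begin{align}
\dot z_j=\mu_jz_j+\sum_{\rm resonant}C^*_{jlpq}z_lz_p\bar z_q,\label{eq:nf}
\end{align}
with $C^*$ symmetric in $l,p$. Every system of this form commutes with $\mathbb T$. By robustness there is a tolerance $\delta_*>0$ such that changing each $C^*_{jlpq}$ by at most $\delta_*$ leaves a $\mathbb T$-invariant $m$-chaotic attractor.

The following criterion applies to Eq.~(\ref{eq:b}), and also to its version with finitely many classes, where $\av\cdot$ is a sum. It does not require $\cA1=1$.

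\smallskip\noindent{\bf Lemma.} {\it Let a bounded real symmetric kernel depend smoothly on $\nu\in\mathbb C^n$, $|\nu-i\Omega|\le\rho$. Suppose that, in some unit of time, the following hold for every $\nu$.

(i) $\cL$ has $n$ simple eigenvalues $\lambda_j(\nu)$, continuous in $\nu$, with $|\lambda(\nu)-\nu|\le\rho/2$. The rest of its spectrum has negative real part.

(ii) The eigenvectors $v_j$ can be normalized so that the resonant coefficients
\begin{align}
C_{jlpq}=-\sigma\av{v_jv_lv_p\overline{\cA v_q}}/\av{v_j^2}\label{eq:C}
\end{align}
are within $\delta_*$ of $C^*_{jlpq}$.

Then members of the family have $m$-chaotic attractors arbitrarily close to $b=0$, with arbitrarily small tangential rates.}\smallskip

Multiplying all $v_j$ by $t>0$ multiplies $C$ by $t^2$, so (ii) need only be checked up to a common positive factor.

\emph{Proof.} For small $\eta>0$, the map $\nu\mapsto\nu-\lambda(\nu)+i\Omega+\eta\mu$ sends the ball to itself. Brouwer's theorem gives $\nu_\eta$ with $\lambda(\nu_\eta)=i\Omega+\eta\mu$. Let $\eta\to0$ along a sequence for which $\nu_\eta\to\nu_*$ and the rotations $(e^{i\Omega_j/\eta})_j\in\mathbb T$ converge.

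Near $b=0$ and $\nu=\nu_*$ there is an attracting center manifold $b=\sum z_jv_j+O(|z|^3)$~\cite{VI}. Since $\cL$ is symmetric for the bilinear form $\av{fg}$, we have $\av{v_j^2}\ne0$ and $z_j=\av{v_jb}/\av{v_j^2}$. Hence $\dot z_j=\lambda_jz_j+\sum C_{jlpq}z_lz_p\bar z_q+O(|z|^4)$. A near-identity cubic change of variables removes the nonresonant terms.

Set $z_j=\sqrt\eta\,e^{i\Omega_jt}Z_j(\eta t)$. The vector field for $Z$ and its $Z$-derivative converge, uniformly for bounded $Z$, to those of Eq.~(\ref{eq:nf}) with $C(\nu_*)$ in place of $C^*$. So the time-$1/\eta$ map of $z/\sqrt\eta$ converges in $C^1$ to the time-one map of that system composed with an element of $\mathbb T$. This element is a commuting isometry, so the limit map has an $m$-chaotic attractor, which persists for small $\eta$. The persisting manifold and its splitting are locally unique, so they are invariant under the flow. The manifold has size $O(\sqrt\eta)$ and tangential rates $O(\eta)$, while contraction toward the center manifold has a rate independent of $\eta$. It is therefore normally attracting in the full space. \hfill$\square$

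{\it The threshold in coupling.} We now prove Theorem~1. Equation~(\ref{eq:b}) gives $\partial_t|b|\le-\Delta|b|+\sigma(1-|b|^2)\|b\|$. The upper derivative of $\|b\|$ is thus at most $(\sigma-\Delta)\|b\|-\sigma\|b\|^3$, which proves decay for $\sigma\le\Delta$. For $\sigma>\Delta$, we take $\gamma_\alpha=0$ and build the network in four steps.

First we choose eigenvectors. Given $q$ and the unordered triple $\{j,l,p\}$, resonance determines $j$. So there is a tensor $T$, symmetric in its first three indices, with $T=-C^*$ on resonant quadruples. Consider the convex cone generated by the pairs $(\mathbf u\mathbf u^T,\mathbf u\otimes\mathbf u\otimes\mathbf u\otimes\bar{\mathbf u})$ with $\mathbf u\in\mathbb C^n$. Replacing $\mathbf u$ by $e^{i\vartheta}\mathbf u$ multiplies both entries by $e^{2i\vartheta}$, so the cone is a complex subspace. Distinct monomials are linearly independent, so it contains every pair with these symmetries. In particular $(I,T)$ is a finite sum of generators with weights $t_{\mathbf u}>0$.

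For a large integer $Q$, let $V_0$ be the matrix in which each row $\mathbf u^T/\sqrt Q$ is repeated $\lfloor Qt_{\mathbf u}\rfloor$ times, and put $V=V_0(V_0^TV_0)^{-1/2}$. Then $V^TV=I$, and
\begin{align}
Q\sum_\alpha V_{\alpha j}V_{\alpha l}V_{\alpha p}\bar V_{\alpha q}\to T_{jlpq}\quad(Q\to\infty).\label{eq:T}
\end{align}
Fix $Q$ so that the error is below $\delta_*/2$. The complex symmetric matrix $M_0=V\operatorname{diag}(\nu)V^T+VV^T-I$ has the columns of $V$ as eigenvectors, with eigenvalues $\nu_j$. Its other eigenvalues equal $-1$. Fix $\rho<1/2$ so small that the $\nu_j$ stay distinct.

Second we make the off-diagonal entries real and nonnegative. Let $\mathbf e_\alpha$ be the unit vectors. Let $(Y_g,Z_g)$ run through the pairs $(\mathbf e_\alpha,1\pm i)$ and, for $\alpha\ne\alpha'$, the pairs
\[
Y_g=(\mathbf e_\alpha,\mathbf e_{\alpha'}),\qquad Z_g=\begin{pmatrix}2\pm3i&-1\\-1&2\pm3i\end{pmatrix}.
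\]
The matrices $Y_gZ_g^{-1}Y_g^T$, $\pm\mathbf e_\alpha\mathbf e_\alpha^T$, and $\mathbf e_\alpha\mathbf e_{\alpha'}^T+\mathbf e_{\alpha'}\mathbf e_\alpha^T$ positively span all complex symmetric matrices. Indeed, the off-diagonal entries $1$ and $(-6\pm12i)^{-1}$ positively span $\mathbb C$, and the diagonal can then be corrected with $\pm1$ and $(1\pm i)^{-1}$. It follows that zero is a strictly positive combination of these matrices. Adding a large multiple of that combination to a real-linear decomposition of $M_0$ gives
\[
M_0=X+\sum_gt_gY_gZ_g^{-1}Y_g^T .
\]
Here $X$ is real and symmetric with nonnegative off-diagonal entries, $t_g>0$, and both are smooth on the $\nu$-ball. With $Z=\bigoplus_gZ_g$ and $Y=(\sqrt{t_g}\,Y_g)_g$, define
\begin{align}
M=\begin{pmatrix}X&\sqrt\Gamma\,Y\\\sqrt\Gamma\,Y^T&-\Gamma Z\end{pmatrix}.
\end{align}
Its off-diagonal entries are nonnegative, and its imaginary part is diagonal and independent of $\nu$.

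As $\Gamma\to\infty$ we have $M/\Gamma\to0\oplus(-Z)$, so $\dim Z$ eigenvalues have real parts tending to $-\infty$. For bounded $\lambda$, eliminating the second block leaves the matrix $X+Y(Z+\lambda/\Gamma)^{-1}Y^T$, which tends to $M_0$. So the remaining eigenvalues tend to those of $M_0$, and the $n$ leading eigenvectors tend to the columns of $V$ padded with zeros. The convergence is uniform in $\nu$. Fix a large $\Gamma$.

Third we define a finite \emph{core} of classes, with frequencies $\omega_\alpha$ and a matrix $S$ in place of $\cA$:
\begin{align}
\omega_\alpha=\delta\operatorname{Im}M_{\alpha\alpha},\qquad \sigma S=\Delta I+\delta\re M .
\end{align}
For small $\delta>0$ we have $|\omega_\alpha|<W$, and $S$ is positive definite with nonnegative entries. Its row sums $S_\alpha$ are less than one because $\sigma>\Delta$. For the core $\cL=\delta M$, which gives (i) in the time unit $1/\delta$. Since $\sigma S\to\Delta I$ as $\delta\to0$, Eq.~(\ref{eq:T}) gives (ii). By the Lemma, the core has arbitrarily small and slow $m$-chaotic attractors.

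Fourth we complete the core to a regular network with density $P$. The unused fraction $1-S_\alpha$ of the core's links must go to nodes whose fields cancel. For this we use a twisted state~\cite{Wiley} of a ring of six classes with $\omega=0$. Each sends a fraction $\chi$ of its links to each neighbor and keeps the rest. The states $b_l=b_*e^{i(\vartheta+\pi l/3)}$, with $b_*^2=1-\Delta/[\sigma(1-\chi)]$, are equilibria with $\sum_lb_l=0$. Their amplitude eigenvalues are $-2(\sigma-\Delta)+O(\chi)$. Apart from the zero due to rotation, their phase eigenvalues are
\[
-\sigma\chi(1+b_*^2)[1-\cos(\pi q/3)]+O(\chi^2),\quad q=1,\dots,5.
\]
Fix $\chi<1/4$ so small that this circle is normally attracting.

Represent the classes by disjoint frequency intervals, of probability $\varrho^2$ for core classes and $\varrho$ for ring classes, that shrink to the class frequencies as $\varrho\to0$. Core class $\alpha$ sends a fraction $(1-S_\alpha)/6$ of its links to each ring class. Each ring class sends a fraction $\varrho(1-S_\alpha)/6$ to $\alpha$, taken from its internal links. On each pair of intervals, let $a$ be the link fraction divided by the probability of the receiving interval. This kernel is symmetric and has $\cA1=1$.

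Identify each interval with $[0,1]$ by its quantile map. As $\varrho\to0$, Eq.~(\ref{eq:b}) on these intervals converges in $C^1$ on bounded sets to a system in which $\omega$ is constant on each class and the core does not act on the ring. In that system the product of the ring circle and the core attractor is invariant, because $\sum_lb_l=0$.

The linearization along this product is block triangular. Its blocks are the ring, the core, and the perturbations with zero mean on each class. The last grow at the instantaneous rate $-\Delta-2\sigma\re(b\,\overline{\cA b})$. This is below $-\Delta/2$ on the ring, and on the core if its attractor is small. Choose that attractor also so slow that $\Delta/2$ and the contraction rate of the ring exceed its tangential rates. The product is then an $m$-chaotic attractor, and it persists for small $\varrho$.

Cut the remaining frequencies into finitely many short intervals, each linked uniformly to itself. In a rotating frame each is a small perturbation of a single class, which has the attracting circle $|b|^2=1-\Delta/\sigma$. The allowed length and the contraction rate depend only on $\sigma$ and $\Delta$, so we may assume the core is slower than this rate too. The product with these circles is again $m$-chaotic.

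The nonzero eigenvalues of the self-adjoint operator $\cA$ are close to those of $S$, those of the ring matrix, and $1$, so they are positive. Together with $\cA1=1$, this makes $a-1$ positive semidefinite. Finally, replace $a$ by $(1-t)a+t$ with $t>0$ small. This kernel is positive, still assortative, and keeps the attractor. Theorem~1 follows. \hfill$\square$

{\it Stability under weak bias.} We turn to Theorem~2, beginning with the lower bounds. Put $s=K/K_c=\pi\sigma P_0$, $L=\ln(1/\Delta)$, $\zeta=\lambda+\Delta$, and $r=1/(\zeta-i\omega)$. We always take $\re\lambda\ge-\Delta/2$. Then $\re r>0$, and $P\le P_0$ gives
\begin{align}
\sigma\av{\re r}\le s,\qquad \sigma\av{|r|}\le J\equiv\frac{2s}{\pi}\operatorname{arsinh}\frac{2W}{\Delta}.\label{eq:r}
\end{align}
The equation $(\lambda-\cL)v=\sigma f$ is equivalent to $v=\sigma rh$ with $h=f+\cA v$. Let the bias be at most $\epsilon$.

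If $a$ is assortative, the Cauchy--Schwarz inequality for the form $\av{\bar f\cA g}$ gives $\|\cA v\|^2\le(1+\epsilon)\av{\bar v\cA v}$. By Eq.~(\ref{eq:r}),
\[
\av{\bar v\cA v}=\sigma\re\av{rh\,\overline{\cA v}}\le s\|\cA v\|^2+J\|f\|\,\|\cA v\| .
\]
So $\|h\|$ is bounded by a multiple of $\|f\|$ when $s(1+\epsilon)<1$.

For a general kernel write $h=f+\av v+g$, where $\|g\|\le\epsilon J\|h\|$. Then $(1-\sigma\av r)\av v=\sigma\av{r(f+g)}$, and so
\[
\|h\|\le\Big(1+\frac{J}{1-s}\Big)\big(\|f\|+\epsilon J\|h\|\big).
\]
This bounds $\|h\|$ when $\epsilon J(J+1-s)<1-s$.

The operator $\cA$ is compact on $L^2(P)$ and maps it into $L^\infty$. By the Fredholm alternative, either estimate shows that $(\lambda-\cL)^{-1}$ exists on the half-plane, with a bound independent of the kernel. Since $\|\cL\|\le W+\Delta+\sigma$, a contour integral gives $\|e^{t\cL}\|=O(e^{-\Delta t/2})$, again uniformly. The nonlinear term is at most $\sigma\|b\|^3$. Hence all solutions decay in a ball about $b=0$ that does not depend on the kernel. For every $\Delta$, therefore,
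\begin{align}
\epsilon_m^+\ge\frac1s-1,\qquad \epsilon_m\ge\frac{1-s}{J(J+1-s)}.\label{eq:lower}
\end{align}
As $J\sim2sL/\pi$, these are the lower bounds in Eq.~(\ref{eq:main}).

{\it Nearly critical networks.} To attain these bounds, we first bring the network to the edge of instability. Set
\[
\tau=L^{-3},\quad \omega_1=\Delta L^5,\quad \omega_2=L^{-5},\quad \ell=\lambda/\Delta .
\]
We use a kernel $a_0=\Phi(\omega)^T\Phi(\omega')=1\pm\epsilon_0\phi(\omega)\phi(\omega')$, where $\Phi=(1,\sqrt{\pm\epsilon_0}\,\phi)^T$. The real function $\phi$ will satisfy $\av\phi=0$, $|\phi|\le1$, and $\phi(\omega)-\phi(0)=O(|\omega|/\omega_1)$. Let $G=\sigma\av{\Phi\Phi^Tr}$ and $\Pi=\tau(I-G)^{-1}$. We claim that as $\Delta\to0$,
\begin{align}
\Pi=O(1),\qquad \Phi(0)^T\Pi\,\Phi(0)\to\beta>0.\label{eq:Pi}
\end{align}
The first statement holds uniformly for $\re\ell\ge-1/2$, and the second uniformly for bounded $\ell$ in that half-plane. Against even functions $r$ may be replaced by $\zeta/(\zeta^2+\omega^2)$. This has integral $\pi$, and for bounded $\ell$ it is $O(\Delta/(\Delta^2+\omega^2))$.

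In the assortative case take the plus sign and $s(1+\epsilon_0)=1-\tau$. Let $\phi$ be a fixed even Lipschitz function of zero mean with $-s\le\phi\le\phi(0)=1$, so that $a_0\ge s$. By Eq.~(\ref{eq:r}) the Hermitian part of $G$ is at most $1-\tau$, so $\Pi$ has norm at most one. For bounded $\ell$ we have $G=s\Phi(0)\Phi(0)^T+O(\Delta L)$. Thus $\Pi\Phi(0)=\Phi(0)+o(1)$, and Eq.~(\ref{eq:Pi}) holds with $\beta=1/s$.

In the general case take the minus sign, with
\begin{align}
\phi(\omega)=\frac2\pi\int_{\omega_1}^{\omega_2}\frac{\omega\,\dd t}{t^2+\omega^2},\qquad
\epsilon_0=\frac{\pi^2(1-s-\tau)}{4s^2\ln^2(\omega_2/\omega_1)}.\label{eq:phi}
\end{align}
This $\phi$ is odd, and $|\phi|\le\min(1,|\omega|/\omega_1,\omega_2/|\omega|)$. A residue at $\omega=it$ gives $\int_{\mathbb R}\phi r\,\dd\omega=2i\int_{\omega_1}^{\omega_2}\dd t/(t+\zeta)$. Also $(P-P_0)\phi=O(\omega_2/(1+|\omega|))$, whose integral against $|r|$ is $O(\omega_2L)$. Uniformly on the half-plane, then,
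\[
G_{12}=-\frac{2s\sqrt{\epsilon_0}}{\pi}\int_{\omega_1}^{\omega_2}\frac{\dd t}{t+\zeta}+O(L^{-5}).
\]
Since $|t+\zeta|\ge t$, we get $|G_{12}|^2\le1-s-\tau+o(\tau)$. Moreover $\re G_{11}\le s$ and $\re G_{22}\le0$. So the Schur complement $\Sigma=1-G_{11}-G_{12}^2/(1-G_{22})$ has real part at least $\tau-o(\tau)$, and $\Pi=O(1)$. For bounded $\ell$, the quantities $G_{11}$, $G_{12}^2$, and $G_{22}$ equal $s$, $1-s-\tau$, and $0$ up to $O(L^{-5})$. Hence $\Sigma/\tau\to1$, and Eq.~(\ref{eq:Pi}) holds with $\beta=1$.

{\it Chaos under weak bias.} We now add a term of size $\tau$ that varies on the scale $x=\omega/\Delta$. Let $E(x,x')=e(x)^T\hat Ee(x')$, where $\hat E$ is a real symmetric matrix and $e$ is a vector of bounded real rational functions that vanish at infinity. Neither depends on $\Delta$. Put $\Psi(\omega)=e(\omega/\Delta)-\av{e(\cdot/\Delta)}$, where the subtracted mean is $O(\Delta L)$, and let
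\begin{align}
a=a_0+\frac{\tau}{\beta s^2}\Psi(\omega)^T\hat E\,\Psi(\omega').\label{eq:a}
\end{align}
For small $\Delta$ this kernel is admissible, with bias at most $\epsilon_0+O(L^{-3})$. In both cases this matches Eq.~(\ref{eq:main}). With the plus sign it is assortative if $\hat E$ is positive definite. It remains to choose such an $\hat E(\nu)$ so that the Lemma applies for all small $\Delta$.

Write $[f,g]=\pi^{-1}\int_{\mathbb R}fg\,\dd x$, $Ef(x)=[E(x,\cdot),f]$, and $\cE(f,g)=[f,Eg]$. Define
\begin{align}
\varphi_\ell(x)=\frac1{1+\ell-ix},\qquad d(\ell)=1-\cE(\varphi_\ell,\varphi_\ell).
\end{align}
An eigenvector of $\cL$ has the form $v=\varphi_\ell h$, where $\sigma\cA v=\Delta h$ and $h=\Phi^Tc+\tau\Psi^Tc'$. With $G'=\sigma\av{\Phi\Psi^Tr}$ and $G''=\sigma\av{\Psi\Psi^Tr}$, the eigenvalue equation becomes
\begin{align}
c=\Pi G'c',\qquad \Big[I-\frac{\hat E\,(G'^T\Pi G'+\tau G'')}{\beta s^2}\Big]c'=0.\label{eq:eig}
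\end{align}
Let $D(\ell)$ be the determinant of the bracket. The perturbation determinant of $\cL$ relative to $i\omega-\Delta$ is $D\det(I-G)$, and $\det(I-G)\ne0$. By the Weinstein--Aronszajn formula~\cite{Kato}, the spectrum of $\cL/\Delta$ in the half-plane consists of the zeros of $D$, with algebraic multiplicity equal to their order.

Both $G'$ and $G''$ are bounded by a multiple of $\int|\varphi_\ell|(1+|x|)^{-1}\dd x+\Delta L^2$. The integral tends to zero as $|\ell|\to\infty$, so for small $\Delta$ the zeros of $D$ lie in a fixed bounded set. On bounded sets, dominated convergence gives $G'=s\Phi(0)[e,\varphi_\ell]^T+o(1)$. Equation~(\ref{eq:Pi}) then shows that $D\to d$ uniformly there.

Suppose that the zeros of $d$ in the half-plane are exactly the $\nu_j$, and are simple. Then (i) holds for small $\Delta$ by Rouch\'e's theorem. Let $\varphi_j$ denote $\varphi_\ell$ at the $j$th eigenvalue. The limiting null vector in Eq.~(\ref{eq:eig}) is $\hat E[e,\varphi_j]$. We can therefore normalize $\Phi(0)^Tc=1$, with $c$ bounded and $c'=\hat E[e,\varphi_j]/(\beta s)+o(1)$. Uniformly in $x$,
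\[
h_j=1+\frac{\tau}{\beta s}E\varphi_j+o(\tau)+O\big(\min(1,|x|/L^5)\big).
\]
The last error term also bounds $P(\Delta x)/P_0-1$, and its integral against $(1+x^2)^{-1}$ is $O(L^{-5}\ln L)=o(\tau)$.

Insert this expansion in Eq.~(\ref{eq:C}). The terms of order one vanish exactly, because $\varphi_j^2$ and $\varphi_j\varphi_l\varphi_p$ are analytic in the upper half-plane and integrate to zero. The terms of order $\tau$ give, in the time unit $1/\Delta$,
\begin{align}
C_{jlpq}\to-\frac{\cE(\varphi_j\varphi_l\varphi_p,\ \varphi_j+\varphi_l+\varphi_p+\bar\varphi_q)}{d_j}.\label{eq:Clim}
\end{align}
Here $\varphi_j$ is evaluated at $\ell=\nu_j$, and $d_j=d'(\nu_j)=2\cE(\varphi_j^2,\varphi_j)$. All these limits are uniform in $\nu$.

We choose $E=E_1+\Gamma E_2$, where $E_1$ sets the eigenvalues and $E_2$ sets the cubic coefficients. The function
\begin{align}
d(\ell)=\frac{\ell+2n+2+\sum_j\nu_j}{(\ell+2)^{n+1}}\prod_{j}(\ell-\nu_j)\label{eq:d}
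\end{align}
has the required zeros for $\nu$ near $i\Omega$. It equals $1+O(\ell^{-2})$, so $1-d=\sum_{q=1}^nt_q(\ell+2)^{-q-1}$ with coefficients $t_q$ polynomial in $\nu$. For $\psi=1/(1+ix)$, residues give $[\psi^q,\varphi_\ell]=2(\ell+2)^{-q}$ and $[\bar\psi^q,\varphi_\ell]=0$. Thus Eq.~(\ref{eq:d}) is produced by
\[
E_1=\tfrac14\re\sum_{q=1}^nt_q\left[\psi(x)^q\psi(x')+\psi(x)\psi(x')^q\right].
\]

Now set $\nu=i\Omega$. Let $\mathcal V$ be the complex span of all $\varphi_j,\varphi_j^2,\varphi_j^3$ and of $\bar\psi,\dots,\bar\psi^n$. Let $f_\alpha$ be a basis of $\mathcal V$ that is orthonormal for $[f,\bar g]$. Given a positive definite Hermitian form $H$ on $\mathcal V$, linear in its first argument, put
\[
E_2=2\re\sum_{\alpha,\alpha'}H(f_\alpha,f_{\alpha'})\,\overline{f_\alpha(x)}f_{\alpha'}(x').
\]
By analyticity, the associated form satisfies $\cE_2(\varphi_\ell,\varphi_\ell)=0$ for all $\ell$, so $E_2$ does not change $d$. Likewise $\cE_2(f,g)=0$ and $\cE_2(f,\bar g)=H(f,g)$ for $f,g\in\mathcal V$. Let $e$ consist of the real and imaginary parts of the $f_\alpha$. The matrix of $E_2$ is then positive definite, and so is $\hat E$ for large $\Gamma$. As $\Gamma\to\infty$, the right side of Eq.~(\ref{eq:Clim}) divided by $\Gamma$ tends to
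\begin{align}
\hat C_{jlpq}=-H(\varphi_j\varphi_l\varphi_p,\varphi_q)/d_j .
\end{align}

We may prescribe $H(\varphi_j^2,\varphi_q)$ and $H(\varphi_j^3,\varphi_q)$ freely, and then take $H(\varphi_j,\varphi_q)$ to be an arbitrarily small positive multiple of $\delta_{jq}$. Large diagonal entries on the higher powers make $H$ positive definite without changing $\hat C$. Up to an arbitrarily small error we can therefore compute modulo the span of the $\varphi_j$. There, partial fractions give $\varphi_j\varphi_l\varphi_p\equiv0$ for distinct indices, and $\varphi_l^2\varphi_p\equiv\varphi_l^2/[i(\Omega_p-\Omega_l)]$ for $l\ne p$.

It follows that all $\hat C_{jjjj}$ and $\hat C_{jjqq}$ can be chosen independently, and we match them to $C^*$. The other resonant coefficients belong to the triples $(z_0,u_\alpha,w_\alpha)$. That of $z_0w_\alpha\bar u_\alpha$ in $\dot u_\alpha$ vanishes, as it does in Eq.~(\ref{eq:model}). The remaining two have $\Omega_j+\Omega_q=2\Omega_l$ and obey
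\[
\hat C_{jllq}=-(d_l/d_j)\,\hat C_{llqq}.
\]
The coefficient of $u_\alpha^2\bar w_\alpha$ in $\dot z_0$ is therefore zero, because $\Lambda_\alpha$ does not involve $y_\alpha$. The coefficient of $u_\alpha^2\bar z_0$ in $\dot w_\alpha$ is one if $\gamma_\alpha=-2d_{w_\alpha}/d_{u_\alpha}$. Both agree with Eq.~(\ref{eq:model}).

By Eq.~(\ref{eq:d}), these $\gamma_\alpha$ depend only on $\Omega$, so we can fix them first. We then fix $\kappa$, $\delta_*$, $H$, $\Gamma$, and a small radius $\rho$, in that order. Conditions (i) and (ii) hold for all small $\Delta$. The Lemma gives $m$-chaotic attractors arbitrarily close to $b=0$ for kernels of the form (\ref{eq:a}). With Eq.~(\ref{eq:lower}), this proves Theorem~2. \hfill$\square$

{\it Discussion.} We have proved that frequency assortativity alone produces robust hyperchaos of any order, at every coupling for which some wiring can sustain any coherence. We have also found the least bias at which such chaos emerges from incoherence below $K_c$. To leading order that bias does not depend on $m$ and equals the bias needed to destabilize incoherence at all. The attractors of Theorem~2 lie among states that would decay in the non-assortative network. Each of their modes enters the global order parameter, since $\sigma\av{v_j}/\Delta$ is the first component of $c$, which tends to $1/\beta$. Reference~\cite{SRO} attributed chaos to three or more large synchronized groups. Theorem~2 shows that it can also occur when no frequency class is more than slightly coherent.

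The results concern the mean-field equation (\ref{eq:b}), not finite networks. Our wirings are constructed for the purpose and their chaotic modes have small amplitude, so we have not proved chaos for the particular rule simulated in Ref.~\cite{SRO}. The bounds (\ref{eq:lower}) do not exclude attractors far from incoherence, and the least bias for $K\ge K_c$ remains open.

Several ingredients have precedents. Prescribed dynamics were realized on center manifolds by Pol\'a\v cik~\cite{Polacik}, and in Lotka--Volterra systems, which resemble Eq.~(\ref{eq:model}), by Kozlov and Vakulenko~\cite{KV}. Nijholt \emph{et al.}~\cite{Nijholt} designed networks that make diffusively coupled stable units chaotic through a degenerate bifurcation. Chiba and Medvedev~\cite{CM} found the stability threshold of incoherence on graphs whose links are independent of the frequencies. Brede~\cite{Brede} observed that negative frequency correlations between neighbors lower the synchronization threshold. The second law in Eq.~(\ref{eq:main}) shows how strong such an effect can be. The kernel built from Eq.~(\ref{eq:phi}) slightly favors links across the central frequency, and the responses of oscillators on the two sides add up logarithmically, much as in Cooper's pairing instability~\cite{Cooper}.

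\end{document}
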